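\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\CI{W^{2,2}_{\rm conf}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}

\title{\bf Exponential bounds for the Willmore energy\\ near the boundary of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Kuwert and Li proved that conformal immersions into $\R^n$ of genus $p$
surfaces diverging in moduli space have Willmore energy at least
$\min(8\pi,\omega^n_p)-o(1)$. We show that for $p\geq2$ the error is at most
$C\ell^{-1}e^{-\pi^2/\ell}$, where $\ell$ is the hyperbolic systole.
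If a surface of any genus contains a nonseparating annulus of modulus
$M\geq1$, we prove $\W\geq 8\pi-CMe^{-\pi M}$ with a constant that depends
neither on the genus nor on the codimension. This order is attained by tori,
and in no genus can the exponent $\pi$ be raised beyond $2\pi$.
\end{abstract}

\section{Introduction}

Let $f:\Sigma\to\R^n$ be a conformal immersion of a closed Riemann surface of
genus $p$, with mean curvature vector $H$ and area measure $\mu$. Its Willmore
energy is
$$
\W(f)=\frac14\int_\Sigma|H|^2\,d\mu .
$$
We write $\beta^n_p$ for the infimum of $\W$ in genus $p$. One has
$4\pi<\beta^n_p<8\pi$ for $p\geq1$, see \cite{S,K}. Put $\omega^n_1=\infty$ and
$$
\omega^n_p=\min\Big\{4\pi+\sum_i(\beta^n_{p_i}-4\pi):
\ \sum_ip_i=p,\ 1\leq p_i<p\Big\}\quad\mbox{for }p\geq2 .
$$
Kuwert and Li \cite{KL}, and independently Rivi\`ere \cite{R}, showed that
\begin{equation}\label{old}
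\liminf_{k\to\infty}\W(f_k)\geq\min(8\pi,\omega^n_p)
\end{equation}
whenever the domains of the $f_k$ diverge in the moduli space of genus $p$.
For $n=3$ this goes back to Kuwert and Sch\"atzle \cite{KS}, who also proved
that the constant is optimal. Chen and Li \cite{CL} constructed a bubble tree
for such sequences, and Scharrer, Schlierf and West \cite{SSW} classified the
trees which occur in $\R^3$ when $\W(f_k)\to8\pi$. The inequality
$\omega^n_p>8\pi$ is known for $n=3$ by Marques and Neves \cite{MN}, for $p=2$
by the recent preprint of Ni and Wang \cite{NW}, and for $p$ large depending on
$n$ by \cite{KLS}. The proofs of \eqref{old} argue by compactness. They keep $n$
and $p$ fixed, and they give no rate of convergence.

In this paper we turn \eqref{old} into an estimate for a single surface. If
$\Sigma$ contains a nonseparating annulus of modulus $M\geq1$, then
\begin{equation}\label{new1}
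\W(f)\geq8\pi-CMe^{-\pi M},
\end{equation}
where $C$ is an absolute constant (Theorem \ref{nonsep}). If $p\geq2$ and the
shortest closed geodesic of the hyperbolic metric has length $\ell\leq1$, then
\begin{equation}\label{new2}
\W(f)\geq\min(8\pi,\omega^n_p)-\frac{C(n,p)}{\ell}\,e^{-\pi^2/\ell}
\end{equation}
(Corollary \ref{main}). For a separating geodesic we obtain almost twice this
exponent (Theorem \ref{sep}). Together the two estimates imply \eqref{old} for
all $n$ and $p$, and \eqref{new1} also applies to sequences whose genus and
codimension are unbounded.

The error term in \eqref{new1} is optimal up to the value of $C$, already for
tori in $\R^3$. In every genus there are surfaces in $\R^3$ with
$\W\leq8\pi-cMe^{-2\pi M}$ (Proposition \ref{example}). Thus, for $p\geq2$ and
$\delta\searrow0$, the least hyperbolic length $\ell(\delta)$ of a nonseparating
geodesic which is compatible with $\W\leq8\pi-\delta$ satisfies
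$$
\frac{\pi^2-o(1)}{\log(1/\delta)}\leq\ell(\delta)\leq\frac{2\pi^2}{\log(1/\delta)} .
$$
Two questions remain open. We do not close this factor of two for a fixed
$p\geq2$. We also do not prove $\omega^n_p\geq8\pi$ for all $n$ and $p$, which
would remove $\omega^n_p$ from \eqref{new2}.

The paper has four further sections. Section 2 collects consequences of the
monotonicity identity of Simon \cite{S}. In Section 3 we prove a sharp form of
the Li--Yau inequality \cite{LY} for surfaces which cross a spherical shell
twice. A related estimate is Lemma 1.4 of \cite{S}, where the two sheets may not
be joined in the inner ball. In Section 4 we find such a shell by averaging
logarithms of distances over the circles of the annulus, and we give the
examples. Circle averages of the immersion itself are the main tool in
\cite{NW}. Section 5 treats separating geodesics by comparison with biharmonic
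caps, a method from \cite{S,BK}.

\section{Consequences of the monotonicity identity}

As in \cite{KL}, the class $\CI(\Sigma,\R^n)$ consists of the $W^{2,2}$ maps
whose induced metric in each conformal chart is $e^{2u}\delta_{ij}$ with $u$
locally bounded. An annulus of modulus $M$ is a conformally embedded cylinder
$$
Z=(0,L)\times S^1\subset\Sigma,\qquad S^1=\R/2\pi\Z,\quad L=2\pi M .
$$
We use coordinates $(t,\varphi)$, put $\Gamma_t=\{t\}\times S^1$, and write
$\overline\psi(t)$ for the mean of a function $\psi$ over $\Gamma_t$ with respect
to $d\varphi$. The annulus is nonseparating if $\Sigma\setminus\Gamma_t$ is
connected.

It is enough to prove our lower bounds for smooth $f$. Indeed, mollification
gives smooth immersions $f_j\to f$ in $W^{2,2}$, whose metrics are uniformly
equivalent to that of $f$ and converge almost everywhere, see
\cite[Section 2]{KL} and \cite{SU}. Hence the energies converge. By continuous
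dependence for the Beltrami equation the complex structures converge in
Teichm\"uller space, so that moduli of annuli and hyperbolic lengths change by
factors tending to one. Smoothing also shows that $\beta^n_p$ is a lower bound
for immersions of class $C^1\cap W^{2,2}$.

In proving the lower bounds we may further assume $W:=\W(f)<8\pi$. Then $f$ is
an embedding by \cite{LY}. We regard $\Sigma$ as a submanifold of
$\R^n\cup\{\infty\}$ with position vector $x$, and we move it freely by M\"obius
transformations. Up to the end of Section 4.1, the letters $C$ and $c$ denote
positive absolute constants.

\subsection{Willmore measures}
For $z\in\R^n$ put
$$
h_z=\frac12H+2\,\frac{(x-z)^\perp}{|x-z|^2},\qquad h_\infty=\frac12H .
$$
For $z\in\R^n\cup\{\infty\}$ let $\nu_z=|h_z|^2\mu+4\pi\delta_z$, where the Dirac
mass is present only if $z\in\Sigma$. Let $\psi_{ab}=\log|x-a|-\log|x-b|$, where
a term containing $\infty$ is omitted. A direct computation gives the
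monotonicity identity of \cite{S} in the form
\begin{equation}\label{mono}
2\Delta\psi_{ab}=\nu_a-\nu_b\quad\mbox{as distributions on }\Sigma .
\end{equation}
In particular every $\nu_z$ has mass $W$. The measure $|h_z|^2\mu$ is the
Willmore density of the surface inverted at $z$, so the family $\nu_z$ is
equivariant under M\"obius transformations. These also carry the functions
$\psi_{ab}$ into each other, up to additive constants.

Testing \eqref{mono} with a truncation of $\psi=\psi_{ab}$ we get
\begin{equation}\label{flux}
\int_{\{\alpha<\psi<\beta\}}|\nabla\psi|^2\,d\mu\leq\frac W2(\beta-\alpha)
\leq4\pi(\beta-\alpha).
\end{equation}
Since $|x-z|^{-2}=|\nabla\log|x-z||^2+\frac14|h_z-h_\infty|^2$, summation over
dyadic shells yields
\begin{equation}\label{area}
\mu(B_\varrho(z))\leq C\varrho^2\quad\mbox{for all }z\in\R^n,\ \varrho>0 .
\end{equation}

\begin{lem}\label{holes}
Let $P\subset\Sigma$ be open, with $\partial P$ contained in at most three closed
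balls of radius $\eta$. If some $y\in P$ has distance at least $d\geq4\eta$ from
their centres, then $\nu_\infty(P)\geq4\pi-C\eta/d$.
\end{lem}

\begin{proof}
This is clear for $y=\infty$. Otherwise let $0\leq\chi\leq1$ vanish outside $P$
and on the balls, with $\chi=1$ on $P$ outside the doubled balls and
$|\nabla\chi|\leq C/\eta$. By \eqref{mono} and \eqref{area},
$$
4\pi-\nu_\infty(P)\leq\int\chi\,d(\nu_y-\nu_\infty)
=-2\int\langle\nabla\chi,\nabla\log|x-y|\rangle\,d\mu\leq C\eta/d .\qedhere
$$
\end{proof}

\subsection{A gradient estimate on annuli}
The next lemma uses the truncation method of \cite{BG}. Finer estimates on
degenerating surfaces of fixed genus are given in \cite{LR}.

\begin{lem}\label{grad}
Let $\psi$ be smooth on $\Sigma$ except at finitely many logarithmic poles, and
let $\Delta\psi$ be a measure of total variation at most $N$. Then
$$
\int_{(t-1,t+1)\times S^1}|D\psi|\leq CN\quad\mbox{for }t\in[1,L-1].
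$$
\end{lem}

\begin{proof}
We may assume that $N=1$ and that $0$ is a median of $\psi$ on
$Y=(t-1,t+1)\times S^1$. As in \eqref{flux}, the Dirichlet integral of $\psi$
over $\{\alpha<\psi<\beta\}$ is at most $\beta-\alpha$. The functions
$\min(\psi^\pm,j)$ vanish on half of $Y$, so their $L^8(Y)$ norms are at most
$C\sqrt j$ by the Sobolev inequality. Hence $|Y\cap\{|\psi|\geq j\}|\leq Cj^{-4}$,
and the integral of $|D\psi|$ over $Y\cap\{j<|\psi|<j+1\}$ is at most
$C(1+j)^{-2}$. Now sum over $j\geq0$.
\end{proof}

For $\psi=\psi_{ab}$ the trace inequality in $W^{1,1}$ now gives
\begin{equation}\label{bmo}
\int_{\Gamma_{t'}}|\psi-\overline\psi(t)|\,d\varphi\leq C
\quad\mbox{for }t\in[1,L-1],\ |t'-t|<1 .
\end{equation}
Given two such functions, Fubini's theorem provides a $t'$ with $|t'-t|<1$ for
which both satisfy $|\psi-\overline\psi(t)|\leq C$ everywhere on $\Gamma_{t'}$.
We call $\Gamma_{t'}$ a \emph{good circle near $t$}.

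\section{Surfaces crossing a shell twice}

We write $\tau=\log|x|$. A component of $\Sigma\cap\{|\tau|<\Lambda\}$ is called
\emph{crossing} if $\tau$ takes all values in $(-\Lambda,\Lambda)$ on it.

\begin{pro}\label{shell}
Suppose that $W<8\pi$, $\Lambda\geq1$, and that $\Sigma\cap\{|\tau|<\Lambda\}$ has
two crossing components. Then
\begin{gather}
W\geq8\pi-C\Lambda e^{-2\Lambda},\label{shell1}\\
(\nu_0+\nu_\infty)(\{|\tau|<\Lambda-j\})\leq Ce^{-2j/3}\quad\mbox{for all }j\geq0 .
\label{shell2}
\end{gather}
\end{pro}

\begin{proof}
We may assume that $\Lambda$ is large, and we put $r=e^{-\Lambda}$. Let $U$ be a
union of components of $\Sigma\cap\{|\tau|<\Lambda\}$, at least one of them
crossing. Let $\chi=\min(1,\Lambda-|\tau|)$ on $U$ and $\chi=0$ elsewhere, and put
$$
T(s)=\int_{\{\tau>s\}}\chi\,d\nu_0,\qquad T^*(s)=\int_{\{\tau<s\}}\chi\,d\nu_\infty .
$$
For a regular value $s$ of $\tau$ with $|s|<\Lambda-1$, let $\sigma_s$ be the
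measure $|\nabla\tau|\,\mathcal H^1$ on $U\cap\{\tau=s\}$ and $|\sigma_s|$ its
mass. By \eqref{mono} the number
$$
E=E(U)=2|\sigma_s|+T(s)+T^*(s)
$$
does not depend on $s$. The same identity gives
$$
W=2\int_{\{\tau=s\}}|\nabla\tau|\,d\mathcal H^1+\nu_0(\{\tau>s\})+\nu_\infty(\{\tau<s\}).
$$
Hence, if $U_1$ is a crossing component and $U_2$ is the union of all other
components,
\begin{equation}\label{sum}
E(U_1)+E(U_2)\leq W .
\end{equation}
We will estimate $d=E-4\pi$ from below. To do so we also use
$$
X^2=\int\chi\min(1,|x|^4)\,d\nu_0+\int\chi\min(1,|x|^{-4})\,d\nu_\infty\leq16\pi .
$$
Note that
\begin{equation}\label{X}
T(0)+T^*(0)\leq X^2\leq C\sum_{j\geq1}e^{-4j}\big(T(-j)+T^*(j)\big).
\end{equation}
The inversion $x\mapsto x^*=x/|x|^2$ preserves $E$ and $X$ and exchanges $T(s)$
with $T^*(-s)$. So every estimate for $T$ has a counterpart for $T^*$. For
$s\leq0$ we abbreviate $\varrho=\varrho(s)=re^{-s}$.

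\emph{Step 1: the Li--Yau identity on $U$.} Let $z\in U$ with
$|\tau(z)|\leq\Lambda-2$, and let $\xi=\log|x-z|-\max(\tau,s)$. On $U$ we have
$$
2\Delta\xi=\nu_z-2\sigma_s-\nu_0\llcorner\{\tau>s\}-\nu_\infty\llcorner\{\tau<s\}.
$$
Testing with $\chi$ gives
$$
d=\int\chi|h_z|^2\,d\mu+2\int\langle\nabla\chi,\nabla\xi\rangle\,d\mu .
$$
On the inner part $r\leq|x|\leq er$ of the support of $\nabla\chi$, the ambient
gradient of $\xi$ is $-z^*+O(r|z|^{-2})$. The integral of $|\nabla\chi|$ over this
part is at most $Cr$ by \eqref{area}. The outer part is treated by inversion.
Thus there are vectors $F,F^*$, independent of $z$ and of length at most $Cr$,
such that
$$
d=\int\chi|h_z|^2\,d\mu+\langle F,z^*\rangle+\langle F^*,z\rangle
+O\big(r^2e^{2|\tau(z)|}\big).
$$
Now let $2-\Lambda\leq s\leq0$, let $\alpha$ be a probability measure on
$U\cap\{\tau=s\}$, and put $m=e^{-s}\int z\,d\alpha(z)$. Averaging yields
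\begin{equation}\label{LY}
0\leq\iint\chi|h_z|^2\,d\mu\,d\alpha(z)\leq d+C(\varrho|m|+\varrho^2).
\end{equation}
Since $|m|\leq1$ and $U$ meets every level, we see in particular that $d\geq-Cr$.

\emph{Step 2: an estimate for $T$.} From the definitions,
$$
|x|^2h_0=|x-z|^2h_z-\big(|z|^2-2\langle x,z\rangle\big)h_\infty+2z^\perp .
$$
Averaging with $\alpha$, we obtain on $\{\tau>s\}$
$$
|h_0|\leq4\int|h_z|\,d\alpha(z)+\frac{e^{2s}}{|x|^2}|h_\infty|
+2|m|\Big(\frac{e^s}{|x|}|h_\infty|+\frac{e^s}{|x|^2}\Big).
$$
Let $k\geq1$ with $s+k\leq0$. We square and integrate against $\chi\mu$ over
$\{\tau>s+k\}$. By \eqref{LY}, \eqref{area} and the definition of $X$,
\begin{equation}\label{I}
T(s+k)\leq C\Big(d^++\varrho|m|+\varrho^2+e^{-2k}\big(|m|^2+X^2\big)\Big),
\quad\varrho=\varrho(s).
\end{equation}
If $\varrho(s)\leq e^{-3}$, we apply this at the level $s-k$, with
$e^k=\varrho(s)^{-1/3}$ and $|m|\leq1$. Otherwise we use $T\leq8\pi$. In both cases
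\begin{equation}\label{crude}
T(s)\leq C\big(d^++\varrho^{2/3}\big)\quad\mbox{for all }s\leq0 .
\end{equation}
By \eqref{sum} and Step 1, both $U_1$ and $U_2$ have $d\leq Cr$. So \eqref{crude}
and its counterpart prove \eqref{shell2}.

\emph{Step 3: an estimate for $m$.} From now on assume $d\leq0$. Let $s\leq0$ be
a regular value with $\varrho\leq\varrho_0$, a small absolute constant. Then
$|\sigma_s|\geq\pi$ by \eqref{crude} and $E\geq4\pi-Cr$. Let $m(s)$ be the vector
belonging to $\alpha=\sigma_s/|\sigma_s|$. The function $\eta=(s-\tau)^+$
satisfies $2\Delta\eta=2\sigma_s-(\nu_0-\nu_\infty)\llcorner\{\tau<s\}$ on $U$.
Since $\Delta x=H$, Green's formula gives
$$
\int\chi\,x\,\Delta\eta=\int\chi\,\eta H\,d\mu
+\int\big(\eta\nabla\chi-\langle\nabla\chi,\nabla\eta\rangle x\big)\,d\mu .
$$
By \eqref{area} we have $\int_U\eta^2\,d\mu\leq Ce^{2s}$, so the first integral on
the right is at most $CXe^s$. The second is at most $Cr\log(e/\varrho)$. On the
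left, $\sigma_s$ contributes $e^s|\sigma_s|m(s)$, and $\nu_\infty$ contributes at
most $e^sX^2\leq Ce^sX$. Splitting the $\nu_0$ term into unit intervals of $\tau$,
we arrive at
\begin{equation}\label{II}
|m(s)|\leq C\Big(\varrho\log\frac e\varrho+X
+\sum_{0\leq j\leq\log(1/\varrho)}e^{-j}\,T(s-j-1)\Big).
\end{equation}

\emph{Step 4: iteration.} Inserting \eqref{crude} into \eqref{II} gives
$|m(s)|\leq C(\varrho^{2/3}+X)$. We use this in \eqref{I} at a regular level
$s-k$ with $1\leq k\leq2$, and get
$$
T(s)\leq C\big(\varrho^{4/3}+X^2\big)\quad\mbox{for all }s\leq0 .
$$
Here and below, an estimate for $T(s)$ is trivial when $\varrho(s-k)>\varrho_0$,
because $T\leq8\pi$. A second use of \eqref{II} now gives
\begin{equation}\label{m}
|m(s)|\leq C(\varrho\Lambda+X).
\end{equation}
We return to \eqref{I} at the level $s-k$, now for any $k\geq1$. With
$\varrho e^kX\leq e^{4k}\varrho^2+e^{-2k}X^2$ we find
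$$
T(s)\leq C\big(e^{4k}\varrho^2\Lambda^2+e^{-2k}X^2\big)\quad\mbox{for all }s\leq0 .
$$
By \eqref{X} it follows that $X^2\leq C(e^{4k}r^2\Lambda^2+e^{-2k}X^2)$. Fixing $k$
large, we conclude $X\leq Cr\Lambda$. Finally \eqref{m} and \eqref{LY}, at a
regular value $s\in[-1,0]$, give $d\geq-Cr^2\Lambda$. This is trivially true for
$d>0$ as well, so \eqref{shell1} follows from \eqref{sum}.
\end{proof}

\section{The energy of surfaces with a nonseparating annulus}

\subsection{The lower bound}

\begin{thm}\label{nonsep}
There is an absolute constant $C$ with the following property. If a closed
Riemann surface $\Sigma$ contains a nonseparating annulus of modulus $M\geq1$,
then for all $n$ and all $f\in\CI(\Sigma,\R^n)$
$$
\W(f)\geq8\pi-CMe^{-\pi M}.
$$
\end{thm}

\begin{proof}
We may assume that $W<8\pi$ and that $L=2\pi M$ is large. We will find a shell
$\{|\tau|<\Lambda\}$ with two crossing components and $4\Lambda\geq L-C$. The
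theorem then follows from \eqref{shell1}. Put $J=[2,L-2]$ and
$$
D=\sup\big\{\overline{\psi_{ab}}(t')-\overline{\psi_{ab}}(t):\
a,b\in\R^n\cup\{\infty\},\ t,t'\in J\big\}.
$$
This is finite by \eqref{bmo}. By \eqref{mono}, the second derivative of
$\overline{\psi_{ab}}$ is the image of $\frac1{4\pi}(\nu_a-\nu_b)$ under the
coordinate $t$. Thus if $z\in\Gamma_{t_0}$, $g=\overline{\log|x-z|}$ and
$I=(t_0-\lambda,t_0+\lambda)\subset J$, then
\begin{equation}\label{second}
g(t_0+\lambda)+g(t_0-\lambda)-2g(t_0)\geq
\lambda-\frac1{4\pi}\int_{I\times S^1}\dist(t,\partial I)\,d\nu_\infty .
\end{equation}
Among eight equal subintervals of $J$ there is one with
$\nu_\infty(I\times S^1)\leq\pi$. Therefore $D\geq cL$.

After a M\"obius transformation, the oscillation of $\overline\tau$ on $J$ is at
least $D-1$. Let $\overline\tau$ attain its minimum on $J$ at $t_1$ and its
maximum at $t_2$.

\emph{Step 1: no circle is small compared with its distance from $0$.} We claim
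that, for an absolute constant $K$,
\begin{equation}\label{axis}
\overline{\log|x-z|}\,(t)\geq\overline\tau(t)-K\quad\mbox{for all }z\in\R^n,\ t\in J .
\end{equation}
Suppose that this fails at $t_3$ for $g=\overline{\log|x-z|}$, where $K$ is large.
The constants $C$ in this step do not depend on $K$. We dilate so that
$\overline\tau(t_3)=0$, and choose good circles $\gamma_i$ near $t_i$ for the
functions $\tau$ and $\log|x-z|$. Then $|\tau|\leq C$ and $|x-z|\leq Ce^{-K}$ on
$\gamma_3$, hence $|\log|z||\leq C$.

Put $\alpha=\overline\tau(t_1)$ and $\beta=\overline\tau(t_2)$, so that
$\beta-\alpha\geq D-1$. If $\beta$ exceeds a suitable absolute constant, then
$|x|\geq2|z|$ on $\gamma_2$ and $g(t_2)\geq\beta-C$. Thus
$$
D\geq g(t_2)-g(t_3)\geq\beta+K-C,\quad\mbox{which gives }\alpha\leq-K+C .
$$
If $-\alpha$ exceeds a suitable absolute constant, then $|x|\leq|z|/2$ on
$\gamma_1$ and $|g(t_1)|\leq C$. Using $\psi_{0z}$ we get
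$$
D\geq(\overline\tau-g)(t_3)-(\overline\tau-g)(t_1)\geq K-\alpha-C,
\quad\mbox{which gives }\beta\geq K-C .
$$
As $D$ is large, one of the two hypotheses holds. As $K$ is large, each conclusion
implies the other hypothesis. So both conclusions hold.

Now map $0,\infty,z$ to three points at mutual distance one by a M\"obius
transformation. Since $|\log|z||\leq C$, this can be done so that
$\gamma_1,\gamma_2,\gamma_3$ lie in the balls of radius $Ce^{-K}$ about these
points. The annulus is nonseparating, so the three circles cut $\Sigma$ into
three connected pieces, each bounded by two of them. Every piece contains a point
at distance at least $\frac13$ from all three centres. Lemma \ref{holes} gives
$W\geq12\pi-Ce^{-K}$, which is impossible for large $K$. This proves \eqref{axis}.

\emph{Step 2: the shell.} We dilate so that
$\overline\tau(t_2)=-\overline\tau(t_1)=\Lambda_0$. With $\Lambda=\Lambda_0-C$, good
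circles near $t_1$ and $t_2$ lie in $\{\tau<-\Lambda\}$ and $\{\tau>\Lambda\}$
respectively. They cut $\Sigma$ into two connected pieces, each bounded by both
circles. Each piece contains a crossing component of
$\Sigma\cap\{|\tau|<\Lambda\}$. Hence Proposition \ref{shell} applies.

\emph{Step 3: the slope of $\overline\tau$.} Let $\kappa$ be the image of
$\frac1{4\pi}(\nu_0+\nu_\infty)$ under $t$. It has mass at most $4$, and
$|\overline\tau''|\leq\kappa$. By removing at most $C$ points we divide $J$ into
open intervals $I$ with $\kappa(I)\leq\frac1{20}$. For such an interval
$I=(t_0-\lambda,t_0+\lambda)$, the cylinder $I\times S^1$ avoids $0$ and $\infty$,
and
\begin{equation}\label{kappa}
\int_I|\overline\tau'(t)-\overline\tau'(t_0)|\,dt\leq
\kappa_I:=\int_I\dist(t,\partial I)\,d\kappa\leq\frac\lambda{20}.
\end{equation}
Choose $z\in\Gamma_{t_0}$ with $\tau(z)\leq\overline\tau(t_0)$, and let
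$g=\overline{\log|x-z|}$. The triangle inequality and \eqref{bmo} give
$g(t)\leq\max(\overline\tau(t),\overline\tau(t_0))+C$, while
$g(t_0)\geq\overline\tau(t_0)-K$ by \eqref{axis}. So \eqref{second} implies
$$
\big(\overline\tau(t_0+\lambda)-\overline\tau(t_0)\big)^+
+\big(\overline\tau(t_0-\lambda)-\overline\tau(t_0)\big)^+\geq\lambda-\kappa_I-C .
$$
By \eqref{kappa} the left side is at most $\lambda|\overline\tau'(t_0)|+\kappa_I$.
Therefore
\begin{equation}\label{slope}
\lambda\,|\overline\tau'(t_0)|\geq\lambda-2\kappa_I-C .
\end{equation}
We discard the intervals shorter than a suitable absolute constant. Their total
length is at most $C$. On each remaining interval, \eqref{slope} and
$\kappa(I)\leq\frac1{20}$ give $|\overline\tau'|\geq\frac12$, and hence
\begin{equation}\label{inside}
|\overline\tau(t)|\leq\Lambda_0-\tfrac12\dist(t,\partial I)\quad\mbox{for }t\in I .
\end{equation}

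Let $I'=\{t\in I:\dist(t,\partial I)\geq2\}$. We claim that
\begin{equation}\label{spike}
|\tau-\overline\tau(t)|\leq C\quad\mbox{on }\Gamma_t,\mbox{ for all }t\in I' .
\end{equation}
Let $P\supset\Gamma_t$ be the cylinder between good circles near $t-1$ and $t+1$.
Then $|\tau-\overline\tau(t)|\leq C$ on $\partial P$, and $\nu_\infty(P)\leq\pi/5$.
Lemma \ref{holes}, with one ball centred at $0$, shows that
$\tau\leq\overline\tau(t)+C$ on $P$. The lower bound follows by inversion.

Combining \eqref{inside} and \eqref{spike} with \eqref{shell2}, we obtain
$$
\kappa(\{t\in I:\dist(t,\partial I)>j\})\leq Ce^{-j/3}\quad\mbox{for }j\geq0 .
$$
Integration in $j$ gives $\kappa_I\leq C$. With this improvement, \eqref{slope}
and \eqref{kappa} yield
$$
\int_{I'}(\overline\tau')^2\,dt\geq2\int_{I'}|\overline\tau'|\,dt-|I'|\geq|I|-C .
$$
By \eqref{spike} all cylinders $I'\times S^1$ lie in $\{|\tau|<\Lambda+C\}$. We sum
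over $I$ and use \eqref{flux} to conclude
$$
2\pi(L-C)\leq\int_{\{|\tau|<\Lambda+C\}}|\nabla\tau|^2\,d\mu\leq8\pi(\Lambda+C).
$$
Thus $4\Lambda\geq L-C$, as required.
\end{proof}

\subsection{Examples}
We use two nearby copies of a sphere joined by catenoids. Kusner and McGrath
\cite{KM} introduced these surfaces as comparison surfaces with energy below
$8\pi$. We include the computation since we need to compare their energy with the
modulus. In this subsection, constants may depend on $p$.

\begin{pro}\label{example}
For every $p\geq1$ and all large $M$ there is an embedded surface of genus $p$ in
$\R^3$ which contains a nonseparating annulus of modulus $M$ and satisfies
$$
\W\leq8\pi-c\,Me^{-\pi M}\ \mbox{ if }p=1,\qquad
\W\leq8\pi-c\,Me^{-2\pi M}\ \mbox{ if }p\geq2 .
$$
\end{pro}

\begin{proof}
We work in $S^3$, where $\W=\int(1+\frac14|H|^2)\,d\mu$, and use normal graphs over
a great sphere $S^2$. Let $q_1,\ldots,q_m$, $m=p+1$, be equally spaced on the
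equator of $S^2$, and let $d$ be the distance to this set. No nonzero linear
function has all the symmetries of the set. Hence there is a unique symmetric
solution $\Phi$ of $(\Delta+2)\Phi=2\pi\sum_i\delta_{q_i}$. It satisfies
$\int\Phi=\pi m$. By symmetry $\Phi=\log d+c_0+O(d^2|\log d|)$ near the $q_i$, with
corresponding bounds for the derivatives.

For small $\delta>0$ put $\lambda=\log(1/\delta)$, $a=\delta(\log(2/\delta)-c_0)$,
$\varrho=2\sqrt\delta$, and
$$
u=\delta\arcosh(d/\delta)\ \mbox{ for }\delta\leq d\leq\varrho/2,\qquad
u=\delta\Phi+a\ \mbox{ for }d\geq\varrho .
$$
In between, the two expressions differ by $O(\delta^2\lambda)$, with a loss of
$\delta^{-1/2}$ for each derivative, and we interpolate with a cutoff function.
The graphs of $\pm u$ form a smooth embedded surface of genus $p$.

Over $\{d\leq\varrho\}$ the ambient metric is Euclidean up to $O(\delta)$ in normal
coordinates, and $H=O(\sqrt\delta)$. So each half of a neck has the energy of the
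corresponding catenoid area up to $O(\delta^2)$, namely
$$
\pi\varrho^2+\pi\delta^2\log(2\varrho/\delta)+O(\delta^2).
$$
Over $\Omega=\{d>\varrho\}$ we have $(\Delta+2)u=2a$. Thus
$|H|=2a+O(\delta^3\lambda^3d^{-4})$, and the area element is
$1+\frac12|\nabla u|^2-u^2+O(\delta^4\lambda^4d^{-4})$. Integration by parts gives
$$
\int_\Omega\Big(\frac12|\nabla u|^2-u^2\Big)
=-a(4\pi a+\pi m\delta)-\pi m\delta^2\log(2\varrho/\delta)+o(\delta^2),
$$
while the mean curvature contributes $4\pi a^2+o(\delta^2)$. As
$|\Omega|=4\pi-m\pi\varrho^2+O(\delta^2)$, the two graphs together have
$$
\W=8\pi-2\pi m\,\delta^2\lambda+O(\delta^2).
$$

For a small fixed $d_0$, the part over $\{d<d_0\}$ near $q_i$ is a nonseparating
annulus. In polar coordinates it maps to a piece of catenoid with dilatation
$1+O(d^2+\delta)$. So the function $\pm\arcosh(d/\delta)$, whose range has length
$L_0=2\lambda+O(1)$, has Dirichlet integral at most $2\pi L_0+C$. The modulus is
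therefore at least $L_0^2/(2\pi L_0+C)\geq\lambda/\pi-C$. For $p=1$ the two annuli
are disjoint and homotopic, so by Gr\"otzsch's inequality they lie in an annulus
of modulus at least $2\lambda/\pi-C$. Choosing $\delta$ so that these lower bounds
equal $M$ proves the claim.
\end{proof}

By the collar lemma \cite{Hum}, a simple closed geodesic of length $\ell$ in a
hyperbolic surface is the core of an annulus of modulus
\begin{equation}\label{collar}
M=\frac2\ell\,{\rm arccot}\Big(\sinh\frac\ell2\Big)\geq\frac\pi\ell-1 .
\end{equation}
Conversely, any annulus in its homotopy class has $M\leq\pi/\ell$, since it lifts
to the annular covering. Theorem \ref{nonsep} and Proposition \ref{example}
therefore give the bounds for $\ell(\delta)$ stated in the introduction.

\section{The energy of surfaces with a short separating geodesic}

In this section constants may depend on $n$, $p$ and on the exponent $\theta$
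below.

\begin{thm}\label{sep}
Let $0<\theta<1$. Suppose that a simple closed geodesic of hyperbolic length
$\ell\leq1$ divides $\Sigma$ into parts of genus $p_1,p_2\geq1$. Then every
$f\in\CI(\Sigma,\R^n)$ satisfies
$$
\W(f)\geq\min\big(8\pi,\ \beta^n_{p_1}+\beta^n_{p_2}-4\pi\big)
-C(n,p,\theta)\,e^{-2\pi^2\theta/\ell}.
$$
\end{thm}

We denote the minimum by $\Theta$ and assume $W<\Theta$. Let $Z$ be the collar
\eqref{collar}, with the part of genus $p_1$ attached at $t=0$. We invert at a
point of the other part, outside $\overline Z$. The resulting immersion, again
called $f$, has one planar end, and
\begin{equation}\label{total}
\frac14\int|H|^2\,d\mu=W-4\pi<4\pi,\qquad\int K\,d\mu=-4\pi p,\qquad
\int|A|^2\,d\mu\leq C .
\end{equation}
Here $A$ is the second fundamental form and $K=\frac12(|H|^2-|A|^2)$. We write
$\A(t,t')$ for the integral of $|A|^2$ over $(t,t')\times S^1$, and
$\zeta=t+i\varphi$.

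\subsection{The linear problem}
Let $k\in\Z\setminus\{0\}$. On $\R\times S^1$ we use the flat metric induced by
$e^{k\zeta}$. We call a function affine if it is an affine function of
$e^{k\zeta}\in\R^2$, and we put
$$
Q_I(v)=\int_{I\times S^1}|\nabla^2v|^2,\qquad Q=Q_{(0,\infty)} .
$$

\begin{lem}\label{linear}
Let $\lambda\geq2$ and $v\in W^{2,2}((0,\lambda)\times S^1)$. There is a function
$\tilde v$ on $(0,\infty)\times S^1$ with the same Cauchy data at $t=0$, which is
biharmonic near $t=0$, affine for large $t$, and satisfies
$$
Q(\tilde v)\leq\big(1+C(k,\theta)e^{-2\theta\lambda}\big)\,Q_{(0,\lambda)}(v).
$$
\end{lem}

\begin{proof}
By the Poincar\'e inequality and a cutoff, a function $w$ given up to some $t$ can
be changed on $(t-\frac12,t)$ and continued as an affine function, so that the
result $\tilde w$ satisfies
\begin{equation}\label{cut}
Q_{(t-\frac12,\infty)}(\tilde w)\leq C\,Q_{(t-\frac12,t)}(w).
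\end{equation}
Let $\hat v$ minimize $Q$ among all functions with the Cauchy data of $v$. It is
biharmonic, and $Q(\hat v)\leq CQ_{(0,\lambda)}(v)$ by \eqref{cut}.

The minimizers for all possible Cauchy data, taken modulo affine functions, form a
Hilbert space with norm $Q^{1/2}$. The shift $(Sw)(t,\varphi)=e^{-k}w(t+1,\varphi)$
acts on it, and $Q(S^jw)=Q_{(j,\infty)}(w)\to0$. By minimality and \eqref{cut} we
have $Q(Sw)\leq CQ_{(\frac12,1)}(w)$, so $S$ is compact by interior estimates.
Since $S$ commutes with rotations, the complex eigenspace of any nonzero eigenvalue
contains a function $y(t)e^{im\varphi}$. The biharmonic equation makes $y$ a
combination of $e^{\alpha t}$ and $te^{\alpha t}$ with
$\alpha\in\{\pm m,2k\pm m\}$. So the eigenvalue is an integer power of $e$, and it
is less than one. Hence $S$ has spectral radius at most $e^{-1}$, and
$$
Q_{(\lambda-1,\infty)}(\hat v)\leq Ce^{-2\theta\lambda}Q_{(0,\lambda)}(v).
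$$

Let $w=v-\hat v$, and let $\tilde w$ be as in \eqref{cut} for $t=\lambda$. Then
$\tilde w$ is $Q$-orthogonal to $\hat v$. So the associated bilinear form satisfies
$$
|Q_{(0,\lambda)}(\hat v,w)|\leq
C\,Q_{(\lambda-1,\infty)}(\hat v)^{1/2}\,Q_{(0,\lambda)}(w)^{1/2}.
$$
Expanding $Q_{(0,\lambda)}(\hat v+w)$ and using Young's inequality, we get
$$
Q_{(0,\lambda)}(v)\geq Q(\hat v)-C\,Q_{(\lambda-1,\infty)}(\hat v).
$$
We obtain $\tilde v$ by applying \eqref{cut} to $\hat v$ at $t=\lambda$.
\end{proof}

\subsection{Construction of caps}

\begin{lem}\label{cap}
For every sufficiently large $\lambda$ there are $\varepsilon_1>0$ and
$N\geq\lambda$, depending only on $n,p,\theta,\lambda$, with the following property.
Suppose $(t-N,t+N)\subset(0,L)$ and $\A(t-N,t+N)\leq\varepsilon_1$. Then there are
$k\in\Z\setminus\{0\}$ and $t^+\in(t,t+1)$ such that $f$ can be replaced beyond
$t^+$ by an immersion $\tilde f$ of $[t^+,\infty)\times S^1$. The joined map is of
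class $C^1\cap W^{2,2}_{\rm loc}$, the map $\tilde f$ is an affine image of
$e^{k\zeta}$ near $+\infty$, and
\begin{equation}\label{capest}
\int|\tilde A|^2\,d\tilde\mu\leq\A(t^+,t+\lambda)+e^{-2\theta\lambda}\A(t,t+\lambda).
\end{equation}
The analogous statement towards $-\infty$ holds with the same $k$.
\end{lem}

\begin{proof}
Consider a sequence $f_j$ as above, with the cylinders translated so that $t=0$,
and with $\A_j(-N_j,N_j)\to0$, $N_j\to\infty$. It suffices to construct the caps
along a subsequence.

Let $e^{2u_j}(dt^2+d\varphi^2)$ be the induced metric. By \eqref{total} and the
Liouville equation, Lemma \ref{grad} applies to the logarithm of its ratio to the
hyperbolic metric. On the collar, the logarithm of the hyperbolic conformal factor
has bounded gradient. Hence $\int|Du_j|\leq C$ on every unit cylinder. We now use
the estimate of M\"uller and \v{S}ver\'ak \cite{MS}, in the form of
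\cite[Corollary 2.4]{KL}: on a disk with $\int|A|^2\,d\mu\leq2\pi$, the function $u$
is the sum of a harmonic function and a function $v$ with
$\|v\|_{L^\infty}+\|Dv\|_{L^2}\leq C\int|A|^2\,d\mu$. After dilations, a subsequence
of the $u_j$ thus converges in $L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$ to a
harmonic function on $\R\times S^1$ with bounded gradient. This function is
$kt+{\rm const}$ with $|k|\leq C$, independently of $\lambda$.

Since $D^2f_j$ is the sum of $A_j$ and a bilinear expression in $Du_j$ and $Df_j$,
a subsequence of the translated $f_j$ converges strongly in $W^{2,2}_{\rm loc}$. The
limit is a conformal map into a plane with conformal factor proportional to
$e^{kt}$. As it is periodic in $\varphi$, we have $k\in\Z\setminus\{0\}$. After a
similarity, the limit is $e^{k\zeta}\in\C\subset\C\times\R^{n-2}$.

Put $\delta_j^2=\A_j(0,\lambda)$. Choose $t_j\in(\frac13,\frac23)$ such that
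$$
\int_{\Gamma_{t_j}}|A_j|^2\,d\varphi\leq C\delta_j^2,\qquad
\int_{\Gamma_{t_j}}\sum_{i=0}^2|D^i(f_j-e^{k\zeta})|^2\,d\varphi\to0 .
$$
After passing to a subsequence and shifting $t$ by $o(1)$, we may assume
$t_j=t_*$. After rigid motions tending to the identity, the affine tangent plane of
$f_j$ at some point of $\Gamma_{t_*}$ is $\C$. Write $f_j=(\phi_j,\delta_jv_j)$. If
$\delta_j=0$ we take $v_j=0$, and the cap constructed below is planar.

On $\Gamma_{t_*}$ the Gau{\ss} map of $f_j$ differs from $\C$ by at most
$C\delta_j$, and on $(0,\lambda)\times S^1$ its gradient has $L^2$ norm at most
$C\delta_j$. So $Dv_j$ is bounded in $L^\infty(\Gamma_{t_*})$ and in every
$L^q((0,\lambda)\times S^1)$, $q<\infty$. The Hessian of $v_j$ in the metric of $f_j$
is a component of $A_j/\delta_j$, and it differs from $D^2v_j$ by a bilinear
expression in $Du_j$ and $Dv_j$. Therefore a subsequence of the $v_j$ converges
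weakly in $W^{2,3/2}$ to some $v$, the Hessians converge weakly in $L^2$, and
\begin{equation}\label{lsc}
Q_{(t_*,\lambda)}(v)\leq\liminf_{j\to\infty}\delta_j^{-2}\A_j(t_*,\lambda)\leq1 .
\end{equation}
The Cauchy data of $v_j$ on $\Gamma_{t_*}$ are bounded in $H^2\times H^1$. Hence they
converge to those of $v$ in $H^{7/4}\times H^{3/4}$.

Let $\tilde v$ be given by Lemma \ref{linear} on $(t_*,\infty)$, applied with an
exponent in $(\theta,1)$. For $\lambda$ large we have
\begin{equation}\label{gain}
Q_{(t_*,\infty)}(\tilde v)\leq Q_{(t_*,\lambda)}(v)+\tfrac12e^{-2\theta\lambda}.
\end{equation}
By boundary regularity $\tilde v$ is of class $H^{9/4}$ up to $\Gamma_{t_*}$, and
$H^{9/4}\subset C^1\cap W^{2,2}$. Let $\mathcal E$ be a bounded extension operator
from Cauchy data in $H^{7/4}\times H^{3/4}$ to $H^{9/4}$ functions supported in
$[t_*,t_*+1]$. We define
$$
\tilde f_j=\Big(e^{k\zeta}+\mathcal E(\phi_j-e^{k\zeta}),\
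\delta_j\big(\tilde v+\mathcal E(v_j-\tilde v)\big)\Big).
$$
These maps have the Cauchy data of $f_j$. Both correction terms tend to zero in
$C^1\cap W^{2,2}$, so $\tilde f_j$ is an immersion for large $j$. For a map
$(\phi,\delta w)$ with $D\phi$ invertible and $Dw(D\phi)^{-1}$ bounded, one has
$$
|A|=\delta\,(1+O(\delta^2))\,\big|D^2w-Dw\,(D\phi)^{-1}D^2\phi\big|
$$
in the induced metric. Thus $\delta_j^{-2}\int|\tilde A_j|^2\,d\tilde\mu_j$
converges to $Q_{(t_*,\infty)}(\tilde v)$. Now \eqref{lsc} and \eqref{gain} give
\eqref{capest} for large $j$. The cap towards $-\infty$ is built in the same way
from the same limit $e^{k\zeta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Fix $\lambda\geq2$ as in Lemma \ref{cap}, with $q=e^{-2\theta\lambda}\leq\frac12$. Let
$\varepsilon_0=\min(\beta^n_{p_1},\beta^n_{p_2})-4\pi\in(0,4\pi)$ and
$\varepsilon=\min(\varepsilon_1,\varepsilon_0/10)$. We call $t\in[N,L-N]$
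\emph{admissible} if $\A(t-N,t+N)\leq\varepsilon$, and we let $k(t)$ be the integer
from the lemma. Each cap at an admissible $t$ has Willmore energy at most
$\varepsilon$.

Let $f_1$ be the part of genus $p_1$ capped towards $+\infty$, and $f_2$ the part of
genus $p_2$ capped towards $-\infty$. The surface $f_2$ contains the planar end of
$f$. Closing up a planar end by inversion adds $4\pi$ to the energy, and a closed
surface with a point of multiplicity $m$ has energy at least $4\pi m$, see
\cite{LY} and \cite[(3.1)]{KL}. Therefore
\begin{equation}\label{pieces}
\begin{array}{ll}
\W(f_1)\geq4\pi+\varepsilon_0&\mbox{if }k\leq-1,\\[2pt]
\W(f_i)\geq\beta^n_{p_i}-4\pi\geq\varepsilon_0&\mbox{if }k=1,\ i=1,2,\\[2pt]
\W(f_2)\geq4\pi(k-1)&\mbox{if }k\geq2 .
\end{array}
\end{equation}
In view of \eqref{total}, this forces $k(t)\in\{1,2\}$.

Now let $t$ and $t'\geq t+2\lambda$ be admissible. Form $f_1$ at $t$ and $f_2$ at
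$t'$. If $k(t)=1$ and $k(t')=2$, then \eqref{pieces} gives
$W-4\pi\geq4\pi+\varepsilon_0-2\varepsilon$, a contradiction. If $k(t)=2$ and
$k(t')=1$, we cap the cylinder between $t$ and $t'$ at both ends. The result has a
planar end and a point of multiplicity two, so its energy is at least $4\pi$. It
overlaps $f_2$ only in a region of energy at most $\varepsilon$. Hence
$W-4\pi\geq4\pi+\varepsilon_0-4\varepsilon$, again a contradiction. Thus
$k(t)=k(t')=k$, and in both cases $k=1,2$ we get from \eqref{pieces}
$$
\W(f_1)+\W(f_2)\geq\Theta-4\pi .
$$
By Gau{\ss}--Bonnet, $f_1$ and $f_2$ have total Gau{\ss} curvature
$2\pi(1-2p_1-k)$ and $2\pi(k-1-2p_2)$. These add up to $-4\pi p$, the value for $f$.
So the Gau{\ss} equation gives
$$
4(\Theta-W)\leq\int|A_{f_1}|^2\,d\mu_{f_1}+\int|A_{f_2}|^2\,d\mu_{f_2}-\int|A|^2\,d\mu .
$$
Inserting \eqref{capest} for the two caps, we obtain
\begin{equation}\label{fill}
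4(\Theta-W)+\A(t+\lambda,t'-\lambda)\leq q\big(\A(t,t+\lambda)+\A(t'-\lambda,t')\big).
\end{equation}

We may assume that $L$ is large. Since $\A(0,L)\leq C$, there are admissible points
within distance $C$ of both ends. For these the right side of \eqref{fill} is at most
$\varepsilon$. As $W<\Theta$, it follows that all $t\in[C_1,L-C_1]$ are admissible,
for some constant $C_1$. The numbers $\A_i=\A(C_1+i\lambda,L-C_1-i\lambda)$ then
satisfy
$$
4(\Theta-W)+\A_{i+1}\leq q\,\A_i\quad\mbox{for }0\leq i\leq\frac L{2\lambda}-C .
$$
We conclude that $\Theta-W\leq Cq^{L/2\lambda}=Ce^{-\theta L}$. Finally
$L\geq2\pi^2/\ell-2\pi$ by \eqref{collar}.
\end{proof}

\begin{cor}\label{main}
Let $\Sigma$ be a closed Riemann surface of genus $p\geq2$ with hyperbolic systole
$\ell\leq1$. Then every $f\in\CI(\Sigma,\R^n)$ satisfies
$$
\W(f)\geq\min(8\pi,\omega^n_p)-\frac{C(n,p)}\ell\,e^{-\pi^2/\ell}.
$$
\end{cor}

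\begin{proof}
A shortest closed geodesic is simple. If it is nonseparating, apply Theorem
\ref{nonsep} to its collar \eqref{collar}. Otherwise apply Theorem \ref{sep} with
$\theta=\frac12$, and use $\beta^n_{p_1}+\beta^n_{p_2}-4\pi\geq\omega^n_p$.
\end{proof}

By \cite{MN} and \cite{NW}, the minimum in the corollary equals $8\pi$ when $n=3$
or $p=2$.

\end{document}
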